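\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{definition}
\newtheorem{remark}{Remark}[subsection]
\newtheorem{definition}[remark]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{lemma}[remark]{Lemma}

\newcommand{\oo}{\otimes}
\newcommand{\ol}{\otimes_{\ell}}
\newcommand{\orr}{\otimes_{r}}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\id}{\iota}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}[2]{{{}_{#1}#2}}
\newcommand{\ceps}{\ls{C}{\eps}}
\newcommand{\Dl}{\Delta_{\ell}}
\newcommand{\Dr}{\Delta_{r}}
\newcommand{\hDl}{\hat\Delta_{\ell}}
\newcommand{\hDr}{\hat\Delta_{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\hat{A}}
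\newcommand{\hcA}{\widehat{\mathcal{A}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}

\title[Duality via the Leibniz rule]{Duality of algebraic quantum groupoids\\ via the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Timmermann showed that a locally projective measured regular multiplier Hopf algebroid has a dual of the same kind, whose dual is the original object. We give a short proof of this theorem, including the involutive case and the formulas for the dual counits, antipode, integrals and modular automorphisms. The dual is treated as an algebra of operators, and its comultiplications are defined by the Leibniz rule. One computation with the left integral establishes this rule and identifies the dual canonical maps with Fourier transforms of the inverses of the original ones. The proof uses no pentagon relation and presupposes no modular theory.
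\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Van Daele \cite{VD} extended Pontrjagin duality to multiplier Hopf algebras with integrals. For bialgebroids and Hopf algebroids that are finite over their base, duals were constructed in \cite{BSz,KS,Sch}. Timmermann \cite{T} replaced finiteness by the existence of integrals. His theorem says that the dual of a locally projective measured regular multiplier Hopf algebroid is again such an object, that involutions and positivity pass to the dual, and that biduality holds. An earlier version is \cite{T0}. Weak multiplier Hopf algebras, whose base algebras are separable, are treated directly by Van Daele and Wang \cite{VW}, and the two theories are compared in \cite{TVW}. We know of no other proof for general base algebras.

This article gives a simpler proof of Timmermann's theorem under the same hypotheses. Theorems \ref{thm:dual}, \ref{thm:measured}, \ref{thm:star} and \ref{thm:bidual} contain all the theorems of \cite[\S\S3.3, 3.4]{T}.

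\medskip

We first recall the known proof. Let $A$ be the total algebra and $\phi$ the left integral. The dual algebra $\hA$ consists of the Fourier transforms $F(c)=\phi(-\,c)$, where $c\in A$. It is taken from \cite{TI}, together with the modular automorphisms and the modular element. Four pairings between balanced tensor squares of $\hA$ and of $A$ are then used to transpose the canonical maps of $A$. A comparison of spaces of finite-rank operators shows that the transposes restrict to the tensor squares of $\hA$, and multiplicativity of the resulting comultiplications is deduced from a pentagon relation.

We work instead with the convolution operators $a\mapsto\omega\tr a$, where $\omega\in\hA$. A tensor $\upsilon\oo\omega$ becomes the bilinear map $(a,b)\mapsto(\upsilon\tr a)(\omega\tr b)$, and $\hat\Delta(\omega)$ acts on such maps by composition with $\omega\tr{}$. This action is multiplicative by construction. What has to be shown is that it is well defined, that is, that convolution operators obey a Leibniz rule. In Sweedler notation, the rule reads
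\begin{align*}
F(d_{(1)}c)\tr\bigl(a\,(F(d_{(2)})\tr b)\bigr)=(F(c)\tr a)(F(d)\tr b).
\end{align*}
It follows in a few lines from left invariance. The map $d\oo c\mapsto d_{(1)}c\oo d_{(2)}$ is a canonical map of $A$ and hence bijective. This one identity therefore yields the existence of the dual comultiplications, their multiplicativity, and the bijectivity of their canonical maps.

Beyond the definitions, we quote only the basic properties of the counits and the antipode from \cite{TV}, and the equivalence of three forms of invariance from \cite{TI}. In particular, the dual algebra and the modular automorphisms are obtained along the way.

\medskip

Several ideas are borrowed. Comultiplications given by a Leibniz rule are familiar from differential operators \cite{Sw,Xu} and from depth two extensions \cite{KS}. That the Fourier transform inverts canonical maps is the algebraic form of the relation $\hat W=\Sigma W^{*}\Sigma$ for multiplicative unitaries \cite{BS,KV}. For finite quantum groupoids, closely related identities appear in Szlach\'anyi's double algebras \cite{Sz}. Subsection \ref{ss:algebra} condenses arguments from \cite{VD,TI}. The slicing argument for coassociativity, the invariance computation for the dual integral and the outline of the biduality proof follow \cite{T}, which in turn builds on \cite{VD}.

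\medskip

Section \ref{s:measured} contains the definitions, the quoted results and two lemmas on slice maps. Section \ref{s:duality} constructs the dual algebra, its base algebras, its comultiplications and its integrals, and ends with biduality.

\subsubsection*{Preliminaries}
Algebras are complex and need not be unital. Products of subspaces denote linear spans, $\id$ denotes identity maps, and $M(A)$ is the multiplier algebra of $A$.

A right $R$-module $M$ is \emph{idempotent} if $MR=M$, and \emph{non-degenerate} if $mR=0$ forces $m=0$. It is \emph{locally projective} if, for each finite subset, there are finitely many module maps $f_i\colon M\to R$ and $e_i\colon R\to M$ such that $\sum_i e_if_i$ fixes that subset pointwise. The same terms apply to left modules. The algebra $R$ is \emph{firm} if multiplication $R\oo_RR\to R$ is bijective.

Let $\omega$ be a functional on a non-degenerate, idempotent algebra $A$. We put $(a\cdot\omega\cdot b)(c)=\omega(bca)$, and call $\omega$ \emph{faithful} if $a\mapsto a\cdot\omega$ and $a\mapsto\omega\cdot a$ are injective. If moreover $A\cdot\omega=\omega\cdot A$, then $\omega\cdot a=\sigma^{\omega}(a)\cdot\omega$ defines the \emph{modular automorphism} $\sigma^\omega$, and this relation extends to $a\in M(A)$. A functional on a $*$-algebra is \emph{positive} if $\omega(a^*)=\overline{\omega(a)}$ and $\omega(a^*a)\geq0$ for all $a$.

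\section{Measured regular multiplier Hopf algebroids}\label{s:measured}

The definitions are those of \cite[\S2]{T}, where our $\Dl,\Dr,\Phi,\Psi$ are written $\Delta_C$, $\Delta_B$, $\ls{C}{\phi}_C$, $\ls{B}{\psi}_B$.

\subsection{Regular multiplier Hopf algebroids}\label{ss:algebroids}
By \emph{base data} $(A,B,C,t_B,t_C)$ we mean a non-degenerate, idempotent algebra $A$, commuting subalgebras $B,C\subseteq M(A)$ such that the modules $\ls BA,A_B,\ls CA,A_C$ are non-degenerate and idempotent, and anti-isomorphisms $t_B\colon B\to C$ and $t_C\colon C\to B$. They are \emph{locally projective} if $B$ and $C$ are firm and the four modules are locally projective.

Throughout, $x,x'\in B$ and $y,y'\in C$, while $a,b,c,d,e\in A$. We write $t$ for both $t_B$ and $t_C$, and $t^{-1}$ for both inverses. Besides $A\oo_BA$ and $A\oo_CA$, we need the following quotients of $A\oo A$:
\begin{align*}
A\ol A&\colon\quad t(y)a\oo b=a\oo yb, & A\orr A&\colon\quad ax\oo b=a\oo bt(x).
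\end{align*}

\begin{definition}
A \emph{multiplier bialgebroid} $\cA=(A,B,C,t_B,t_C,\Dr,\Dl)$ consists of base data, a left action $\Dl$ of $A$ on $A\ol A$, and a right action $\Dr$ of $A$ on $A\orr A$, subject to the following conditions.
\begin{itemize}
\item[(B1)] The right module $A\ol A$ and the left module $A\orr A$ are non-degenerate over $A\oo1$ and over $1\oo A$.
\item[(B2)] There are elements, written in brackets and unique by (B1), such that
\begin{align*}
\Dl(a)(b\oo c)&=[\Dl(a)(b\oo1)](1\oo c)=[\Dl(a)(1\oo c)](b\oo1),\\
(b\oo c)\Dr(a)&=(1\oo c)[(b\oo1)\Dr(a)]=(b\oo1)[(1\oo c)\Dr(a)].
\end{align*}
\item[(B3)] $\Delta(xyax'y')=(y\oo x)\Delta(a)(y'\oo x')$ for $\Delta=\Dl$ and $\Delta=\Dr$.
\item[(B4)] $(P\oo\id)Q=(\id\oo Q)P$ whenever $P$ is of the form $a\mapsto\Dl(a)(b\oo1)$ or $a\mapsto(b\oo1)\Dr(a)$, and $Q$ is of the form $a\mapsto\Dl(a)(1\oo c)$ or $a\mapsto(1\oo c)\Dr(a)$.
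\end{itemize}
It is a \emph{regular multiplier Hopf algebroid} if the \emph{canonical maps}
\begin{align*}
T_1&\colon A\oo_BA\to A\ol A, & a\oo b&\mapsto\Dl(a)(1\oo b),\\
T_2&\colon A\oo_CA\to A\ol A, & a\oo b&\mapsto\Dl(a)(b\oo1),\\
T_3&\colon A\oo_BA\to A\orr A, & a\oo b&\mapsto(1\oo a)\Dr(b),\\
T_4&\colon A\oo_CA\to A\orr A, & a\oo b&\mapsto(a\oo1)\Dr(b)
\end{align*}
are bijective and $t(\ls BI)A=t^{-1}(\ls CI)A=At(I_C)=At^{-1}(I_B)=A$. Here $\ls BI$ is the span of the images of all module maps $\ls BA\to\ls BB$, and the other three ideals are defined in the same way.
\end{definition}

By idempotency, any of $x,y,x',y'$ may be omitted in (B3). Conditions (B1) and (B2) imply
\begin{equation}\label{eq:takeuchi}
\begin{aligned}
\Dl(a)(1\oo yc)&=[\Dl(a)(1\oo c)](t(y)\oo1),\\
(1\oo ct(x))\Dr(a)&=(x\oo1)[(1\oo c)\Dr(a)].
\end{aligned}
\end{equation}
The axioms are preserved under passage to
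\begin{align*}
\cA^{\op}&=(A^{\op},B^{\op},C^{\op},t_C^{-1},t_B^{-1},\Dl,\Dr), &
\cA^{\co}&=(A,C,B,t_B^{-1},t_C^{-1},\Dr^{\co},\Dl^{\co}),
\end{align*}
where $\Delta^{\co}(a)$ is $\Delta(a)$ conjugated by the flip.

We use two facts about a regular multiplier Hopf algebroid from \cite{TV}; they are also recalled in \cite[\S2.1]{T}.

First, there are unique \emph{counits} $\ceps\colon A\to C$ and $\eps_B\colon A\to B$. This means that $\ceps(yt(y')a)=y\,\ceps(a)y'$ and $\eps_B(at(x)x')=x\eps_B(a)x'$, and that composing $T_1,\dots,T_4$ with the maps sending $c\oo d$ to
\begin{align}\label{eq:counit}
\ceps(c)d,\qquad t(\ceps(d))c,\qquad d\,t(\eps_B(c)),\qquad c\,\eps_B(d),
\end{align}
respectively, gives the multiplication of $A$. One has
\begin{align}\label{eq:counit-mult}
\ceps(ab)=\ceps(a\,\ceps(b)).
\end{align}

Second, the \emph{antipode} $S$ is an isomorphism $\cA\to\cA^{\op,\co}$. It agrees with $t^{-1}$ on $B$ and on $C$, and $\ceps=t\circ\eps_B\circ S$. In particular, $S$ is also the antipode of $\cA^{\op,\co}$.

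Finally, $\cA$ is a \emph{multiplier Hopf $*$-algebroid} if $A$ carries an involution that is a conjugate-linear isomorphism $\cA\to\cA^{\op}$. Explicitly, $B$ and $C$ are $*$-subalgebras, ${*}\circ t=t^{-1}\circ{*}$, and $\Dl(a^*)w^{*}=(w\Dr(a))^{*}$ for $w\in A\orr A$, where $(b\oo c)^*=b^*\oo c^*$. In that case, $S(S(a)^*)=a^*$ by \cite{TV}.

\subsection{Factorizable functionals and slice maps}
Fix base data and a \emph{base weight}, that is, faithful functionals $\mu_B$ on $B$ and $\mu_C$ on $C$, both written $\mu$, with $\mu\circ t=\mu$. A functional $\omega$ on $A$ is \emph{left factorizable} or \emph{right factorizable} if for each $a$ there are elements of $B$ and $C$ satisfying, respectively, the first or the second line of
\begin{align*}
\omega(xa)&=\mu(x\,\ls B\omega(a)), & \omega(ya)&=\mu(y\,\ls C\omega(a)),\\
\omega(ax)&=\mu(\omega_B(a)x), & \omega(ay)&=\mu(\omega_C(a)y)
\end{align*}
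for all $x,y$. It is \emph{factorizable} if it is both. As $\mu$ is faithful, the \emph{factors} $\ls B\omega,\ls C\omega,\omega_B,\omega_C$ are unique and are module maps. Left factorizable functionals define slice maps on $A\ol A$, and right factorizable ones on $A\orr A$:
\begin{align*}
&\text{on }A\ol A\colon & (\upsilon\oo\id)(a\oo b)&=t^{-1}(\ls B\upsilon(a))b, & (\id\oo\omega)(a\oo b)&=t(\ls C\omega(b))a,\\
&\text{on }A\orr A\colon & (\upsilon\oo\id)(a\oo b)&=b\,t(\upsilon_B(a)), & (\id\oo\omega)(a\oo b)&=a\,t^{-1}(\omega_C(b)).
\end{align*}
In both cases, the relation $\mu\circ t=\mu$ gives
\begin{align}\label{eq:fubini}
\upsilon\circ(\id\oo\omega)=\omega\circ(\upsilon\oo\id)=:\upsilon\oo\omega.
\end{align}
For a regular multiplier Hopf algebroid, $\mu\circ\ceps$ is left factorizable, $\mu\circ\eps_B$ is right factorizable, and their slice maps are those in \eqref{eq:counit}.

Local projectivity is used only through the next lemma.

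\begin{lemma}\label{lem:separate}
Let the base data be locally projective, and let $W$ be a set of factorizable functionals that separates the points of $A$. Let $i,j\in\{\ell,r\}$. As $\upsilon$ and $\omega$ range over $W$, the functionals $\upsilon\oo\omega$ separate the points of $A\oo_iA$, and the maps $\upsilon\oo\id\oo\omega$ separate the points of $A\oo_iA\oo_jA$.
\end{lemma}
\begin{proof}
The space $A\oo_iA$ has the form $M\oo_RN$, with $R$ firm and $M,N$ idempotent and locally projective. Multiplication $M\oo_RR\to M$ is bijective: an element of the kernel is killed by $f\oo\id$ for every module map $f\colon M\to R$, because $R$ is firm, and is fixed by some $\sum_k e_kf_k\oo\id$. Local projectivity of $N$ now shows that $w\in M\oo_RN$ vanishes if $(\id\oo g)(w)=0$ in $M$ for all module maps $g\colon N\to R$. The same criterion applies to the last factor of a triple tensor product.

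Suppose that $w\in M\oo_RN$ is killed by all $\upsilon\oo\omega$. Then $(\upsilon\oo\id)(w)=0$ for all $\upsilon\in W$. Hence $\upsilon((\id\oo g)(w))=\mu(g((\upsilon\oo\id)(w)))=0$ for all $g$, so $(\id\oo g)(w)=0$, and $w=0$.

If a triple tensor $w$ is killed by all $\upsilon\oo\id\oo\omega$, then it is killed by all $\upsilon\oo\id\oo\id$, by the case just treated. Thus $(\id\oo\id\oo g)(w)$ is killed by all $\upsilon\oo\id$ and vanishes. Again, $w=0$.
\end{proof}

\begin{lemma}\label{lem:coass}
Assume \textup{(B1)--(B3)}. For $P,Q$ as in \textup{(B4)} and factorizable $\upsilon,\omega$, put $P_\upsilon=(\upsilon\oo\id)P$ and $Q_\omega=(\id\oo\omega)Q$. Then $Q_\omega$ is a $C$-bimodule map, and \textup{(B4)} implies
\begin{align*}
PQ_\omega=(\id\oo Q_\omega)P,\qquad P_\upsilon Q_\omega=Q_\omega P_\upsilon.
\end{align*}
Conversely, in the situation of Lemma \ref{lem:separate}, the second equation for all $\upsilon,\omega\in W$ and all $P,Q$ implies \textup{(B4)}.
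\end{lemma}
\begin{proof}
By (B3), $P$ is $B$-bilinear with respect to the second leg, and $Q$ is $C$-bilinear with respect to the first leg. The slice $\id\oo\omega$ multiplies the first leg by an element of $B$, and $\upsilon\oo\id$ multiplies the second leg by an element of $C$. Therefore $Q_\omega$ is $C$-bilinear, and
\begin{align*}
(\id\oo\id\oo\omega)(P\oo\id)=P(\id\oo\omega),\qquad(\upsilon\oo\id\oo\id)(\id\oo Q)=Q(\upsilon\oo\id).
\end{align*}
So the two asserted equations are what (B4) becomes under $\id\oo\id\oo\omega$ and $\upsilon\oo\id\oo\omega$.
\end{proof}

\subsection{Measured multiplier Hopf algebroids}

\begin{definition}
A \emph{measured regular multiplier Hopf algebroid} $(\cA,\mu_B,\mu_C,\Psi,\Phi)$ consists of a regular multiplier Hopf algebroid, a base weight, a $B$-bimodule map $\Psi\colon A\to B$ and a $C$-bimodule map $\Phi\colon A\to C$ with the following properties.
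\begin{itemize}
\item[(M1)] $\mu\circ\ceps=\mu\circ\eps_B$. This functional is denoted by $\eps$.
\item[(M2)] The \emph{left integral} $\phi=\mu\circ\Phi$ and the \emph{right integral} $\psi=\mu\circ\Psi$ are faithful and factorizable, and $\ls B\phi,\phi_B,\ls C\psi,\psi_C$ are surjective.
\item[(M3)] $(\id\oo\phi)(\Dl(a)(b\oo1))=\Phi(a)b$ and $(\psi\oo\id)(\Dl(a)(1\oo b))=\Psi(a)b$.
\end{itemize}
It is a \emph{measured multiplier Hopf $*$-algebroid} if, in addition, $\cA$ is a multiplier Hopf $*$-algebroid and $\mu_B,\mu_C,\phi,\psi$ are positive.
\end{definition}

For bimodule maps $\Phi,\Psi$ on any regular multiplier Hopf algebroid, each condition in (M3) is equivalent to its counterpart
\begin{align*}
(\id\oo\phi)((b\oo1)\Dr(a))=b\Phi(a),\qquad(\psi\oo\id)((1\oo b)\Dr(a))=b\Psi(a),
\end{align*}
and also to the corresponding \emph{strong invariance} condition
\begin{equation}\label{eq:strong}
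\begin{aligned}
(\id\oo\phi)((1\oo a)\Dr(b))&=S\bigl((\id\oo\phi)(\Dl(a)(1\oo b))\bigr),\\
(\psi\oo\id)(\Dl(a)(b\oo1))&=S\bigl((\psi\oo\id)((a\oo1)\Dr(b))\bigr);
\end{aligned}
\end{equation}
see \cite[Proposition 3.1]{TI}.

Both $\cA^{\op}$ and $\cA^{\co}$ are measured again, with the same $\mu$ and $\eps$ and, up to the flip, the same slice maps. In $\cA^{\co}$, the integrals $\phi$ and $\psi$ trade places. Note also that $\eps\circ S=\eps$.

\section{Duality}\label{s:duality}

From now on, $(\cA,\mu_B,\mu_C,\Psi,\Phi)$ is a locally projective measured regular multiplier Hopf algebroid. We use three versions of the Fourier transform, all of them injective:
\begin{align*}
F(a)=a\cdot\phi,\qquad G(a)=S(a)\cdot\phi,\qquad G'(a)=(\phi\cdot a)\circ S.
\end{align*}

\subsection{The dual algebra}\label{ss:algebra}
Call a functional \emph{reduced} if it is a finite sum of functionals $c\cdot\chi$ and $\chi\cdot c$ with $\chi$ factorizable. Define convolution with reduced functionals by additive extension of
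\begin{equation}\label{eq:conv}
\begin{aligned}
(c\cdot\chi)\tr a&=(\id\oo\chi)(\Dl(a)(1\oo c)), & a\tl(c\cdot\chi)&=(\chi\oo\id)(\Dl(a)(c\oo1)),\\
(\chi\cdot c)\tr a&=(\id\oo\chi)((1\oo c)\Dr(a)), & a\tl(\chi\cdot c)&=(\chi\oo\id)((c\oo1)\Dr(a)).
\end{aligned}
\end{equation}
Passing to $\cA^{\op}$ preserves $\tr$ and $\tl$, and passing to $\cA^{\co}$ exchanges them.

\begin{lemma}\label{lem:conv}
These operations are well defined. For reduced $\upsilon$ and $\omega$, the map $\omega\tr{}$ is $C$-bilinear, the functionals $\omega\circ S^{\pm1}$ are reduced, and
\begin{gather}
\eps(\omega\tr a)=\omega(a)=\eps(a\tl\omega),\qquad(\omega\tr a)\tl\upsilon=\omega\tr(a\tl\upsilon),\label{eq:conv-basic}\\
\upsilon(\omega\tr a)=\omega(a\tl\upsilon)=:(\upsilon\omega)(a),\label{eq:product}\\
S((\omega\circ S)\tr a)=S(a)\tl\omega.\label{eq:conv-S}
\end{gather}
\end{lemma}
\begin{proof}
Fix presentations of $\upsilon$ and $\omega$. The first relation in \eqref{eq:conv-basic} follows from \eqref{eq:fubini} and the counit property. The second one and $C$-bilinearity follow from Lemma \ref{lem:coass}. Applying $\eps$ to the second relation gives \eqref{eq:product}. Since reduced functionals separate points, \eqref{eq:product} shows that $\omega\tr a$ and $a\tl\upsilon$ do not depend on the presentations. The statements on $S$ hold because $S\colon\cA\to\cA^{\op,\co}$ is an isomorphism preserving $\mu$.
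\end{proof}

\begin{proposition}\label{prop:algebra}
The spaces $A\cdot\phi$, $\phi\cdot A$, $A\cdot\psi$, $\psi\cdot A$ are one and the same space $\hA$, and $\hA\circ S=\hA$. With the product \eqref{eq:product}, $\hA$ is a non-degenerate, idempotent algebra. It acts faithfully on $A$ by $\tr$ and $\tl$, with $\hA\tr A=A=A\tl\hA$, and
\begin{align}\label{eq:G}
\upsilon\,G(b)=G(\upsilon\tr b)\qquad\text{for all }\upsilon\in\hA.
\end{align}
\end{proposition}
\begin{proof}
By \eqref{eq:strong}, $(\phi\cdot a)\tr b=S((b\cdot\phi)\tr a)$. For every reduced $\upsilon$, Lemma \ref{lem:conv} therefore gives
\begin{align*}
\upsilon(G(b)\tr a)=(\upsilon\circ S^{-1})((\phi\cdot a)\tr S(b))=\phi\bigl(a\,(S(b)\tl(\upsilon\circ S^{-1}))\bigr)=\phi(aS(\upsilon\tr b)),
\end{align*}
which is \eqref{eq:G}.

Let $U$ be $A\cdot\psi$ or $\psi\cdot A$, and let $V$ be $A\cdot\phi$ or $\phi\cdot A$. Since $T_1$ and $T_3$ are onto, $U\tr A$ equals $t(\ls C\psi(A))A$ or $A\,t^{-1}(\psi_C(A))$, and both are $A$ by (M2). Thus \eqref{eq:G} gives $UV=V$ for $V=A\cdot\phi$, and passing to $\cA^{\op}$ gives the same for $V=\phi\cdot A$. Passing to $\cA^{\co}$, we obtain $A\tl V=A$ and $UV=U$. Hence $U=UV=V$. Since $S\colon\cA\to\cA^{\op,\co}$ is an isomorphism, $\phi\circ S$ meets all requirements on $\psi$. Therefore also $\hA=(\phi\circ S)\cdot A=\hA\circ S$.

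For $\theta,\upsilon,\omega\in\hA$, we have
\begin{align*}
\theta((\upsilon\omega)\tr a)=\upsilon(\omega\tr(a\tl\theta))=\upsilon((\omega\tr a)\tl\theta)=\theta(\upsilon\tr(\omega\tr a)).
\end{align*}
So $\omega\mapsto\omega\tr{}$ is multiplicative. It is injective by \eqref{eq:conv-basic}, whence $\hA$ is associative. The claim on $\tl$ is the same claim for $\cA^{\co}$. Finally, if $\omega\hA=0$ or $\hA\omega=0$, then $\omega$ vanishes on $\hA\tr A=A$ or on $A\tl\hA=A$.
\end{proof}

In particular, $F,G,G'$ are bijections $A\to\hA$, and $\phi$ and $\psi$ have modular automorphisms.

\subsection{The dual as a bimodule}\label{ss:bimodule}
For $\omega\in\hA$, put
\begin{align*}
x\omega&=\omega\cdot t(x), & \omega x&=\omega\cdot x, & y\omega&=y\cdot\omega, & \omega y&=t(y)\cdot\omega,\\
a\tl x&=t(x)a, & x\tr a&=xa, & a\tl y&=ay, & y\tr a&=at(y).
\end{align*}

\begin{lemma}\label{lem:base}
The first line embeds $B$ and $C$ into $M(\hA)$, and the second line describes the action of these multipliers on $A$. The tuple $(\hA,C,B,t_B^{-1},t_C^{-1})$ forms locally projective base data.
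\end{lemma}
\begin{proof}
For $z=x$ and $z=y$, we have
\begin{align*}
(z\omega)\tr a=z\tr(\omega\tr a),\qquad(\omega z)\tr a=\omega\tr(z\tr a).
\end{align*}
To see this, write $\omega=\phi\cdot c$ if $z=x$ and $\omega=c\cdot\phi$ if $z=y$, and insert \eqref{eq:takeuchi} and (B3), respectively, into \eqref{eq:conv}. So $B$ and $C$ act faithfully on $A$ by commuting operators that multiply the operator algebra $\hA$ into itself. As $\hA\tr A=A$, they embed into $M(\hA)$. The formulas for $\tl$ follow from \eqref{eq:product}, because $(z\omega)(a)=\omega(a\tl z)$.

Up to $t$, the bijection $a\mapsto a\cdot\phi$ identifies $\ls CA,\ls BA$ with $\ls C\hA,\hA_C$, and $a\mapsto\phi\cdot a$ identifies $A_C,A_B$ with $\ls B\hA,\hA_B$. These modules thus inherit all the required properties.
\end{proof}

We equip the dual base data with the base weight $(\mu_C,\mu_B)$. In them, $B$ and $C$ have changed roles and $S$ has replaced $t$. The balanced tensor squares are therefore given by
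\begin{align*}
\hA\ol\hA&\colon\quad S(x)\upsilon\oo\omega=\upsilon\oo x\omega, & \hA\orr\hA&\colon\quad\upsilon y\oo\omega=\upsilon\oo\omega S(y).
\end{align*}
For $\cA^{\op}$ and $\cA^{\co}$, the embeddings of Lemma \ref{lem:base} are the present ones composed with $S$, and for $\cA^{\op,\co}$ they are unchanged. Hence the dual base data of $\cA^{\op}$ and $\cA^{\co}$ are, respectively, the co-opposite and the opposite of those of $\cA$.

Denote by $\check a$ the functional $\omega\mapsto\omega(a)$ on $\hA$.

\begin{lemma}\label{lem:factors}
\begin{enumerate}
\item Every $\omega\in\hA$ is factorizable. For each of the four factors, its values for all $\omega\in\hA$ span the corresponding base algebra.
\item $\ceps(\omega\tr a)=\ls C\omega(a)$ and $\eps((\omega\tr a)b)=\omega(a\,\ceps(b))$.
\item $\eps(xa)=\eps(t(x)a)$ and $\eps(ay)=\eps(at(y))$.
\item $\mu(yy')=\mu(y'S^2(y))$, $\mu(xx')=\mu(S^2(x')x)$, and $xF(a)=F(aS(x))$.
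\item Every $\check a$ is factorizable, with
\begin{align*}
\ls B{\check a}(\omega)&=t(\ls C\omega(a)), & \check a_B(\omega)&=S^2(\ls B\omega(a)),\\
\ls C{\check a}(\omega)&=S^2(\omega_C(a)), & \check a_C(\omega)&=t(\omega_B(a)).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\chi\in\{\phi,\psi\}$, the left factors of $c\cdot\chi$ at $a$ are those of $\chi$ at $ac$, and the right factors of $\chi\cdot c$ at $a$ are those of $\chi$ at $ca$. Now use (M2) and Proposition \ref{prop:algebra}.

(2) Both formulas follow from $C$-bilinearity of $\omega\tr{}$ and \eqref{eq:conv-basic}, the second with the help of \eqref{eq:counit-mult}.

(3) We may take $a=\omega\tr c$. Then $\eps(xa)=(x\omega)(c)=\omega(t(x)c)=\eps(t(x)a)$ and $\eps(at(y))=(y\omega)(c)=\omega(cy)=\eps(ay)$.

(4) By (3), $\mu(\ceps(a)y)=\eps(t(y)a)=\eps(t^2(y)a)=\mu(t^2(y)\,\ceps(a))$. Since $\ceps$ is onto by (1) and (2), this is the first formula. The second one is its image under $t$. The third holds because $\phi(t(x)c)=\mu(t(x)\Phi(c))=\mu(\Phi(c)S(x))=\phi(cS(x))$.

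(5) The values of $\check a$ at $x\omega$, $\omega x$, $y\omega$, $\omega y$ are $\mu(t(x)\,\ls C\omega(a))$, $\mu(x\,\ls B\omega(a))$, $\mu(\omega_C(a)y)$, $\mu(\omega_B(a)t(y))$. Rewrite them using (4) and $\mu\circ t=\mu$.
\end{proof}

\subsection{The dual comultiplications}
We regard $X\in\hA\ol\hA$ and $Y\in\hA\orr\hA$ as bilinear maps $A\times A\to A$ by
\begin{align*}
(\upsilon\oo\omega)\tr(a,b)=(\upsilon\tr a)(\omega\tr b),\qquad(a,b)\tl(\upsilon\oo\omega)=(a\tl\upsilon)(b\tl\omega).
\end{align*}
This respects the defining relations, since $(S(x)\tr a)b=axb=a(x\tr b)$ and $(a\tl y)b=ayb=a(b\tl S(y))$.

\begin{lemma}\label{lem:bilinear}
We have
\begin{align*}
\eps(X\tr(a,b))=(\check a\oo\check b)(X),\qquad\eps((a,b)\tl Y)=(\check a\oo\check b)(Y).
\end{align*}
On $\upsilon\oo\omega$, these pairings equal $\upsilon(a\,\ls C\omega(b))$ and $\upsilon(a\,\ls B\omega(b))$, respectively. The tensors $X$ and $Y$ are determined by these pairings, and hence by their bilinear maps.
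\end{lemma}
\begin{proof}
Lemma \ref{lem:factors}\,(2) gives $\eps((\upsilon\tr a)(\omega\tr b))=\upsilon(a\,\ls C\omega(b))$. By Lemma \ref{lem:factors}\,(5), this is the value at $a$ of $(\id\oo\check b)(\upsilon\oo\omega)=S(\ls B{\check b}(\omega))\upsilon=\ls C\omega(b)\upsilon$. The last assertion is Lemma \ref{lem:separate} for $\hA$. For $Y$, pass to $\cA^{\co}$.
\end{proof}

The following Leibniz rule is the main step.

\begin{proposition}\label{prop:leibniz}
There are linear bijections
\begin{align*}
\hat T_1&\colon\hA\oo_C\hA\to\hA\ol\hA, & \hat T_1(\omega\oo\upsilon)\tr(a,b)&=\omega\tr(a(\upsilon\tr b)),\\
\hat T_2&\colon\hA\oo_B\hA\to\hA\ol\hA, & \hat T_2(\omega\oo\upsilon)\tr(a,b)&=\omega\tr((\upsilon\tr a)b),\\
\hat T_3&\colon\hA\oo_C\hA\to\hA\orr\hA, & (a,b)\tl\hat T_3(\upsilon\oo\omega)&=(a(b\tl\upsilon))\tl\omega,\\
\hat T_4&\colon\hA\oo_B\hA\to\hA\orr\hA, & (a,b)\tl\hat T_4(\upsilon\oo\omega)&=((a\tl\upsilon)b)\tl\omega.
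\end{align*}
\end{proposition}
\begin{proof}
Up to flips, the last three lines are the first one for $\cA^{\op}$, $\cA^{\co}$ and $\cA^{\op,\co}$. So it suffices to construct $\hat T_1$. Since $yF(a)=F(ya)$, $F(a)y=F(t(y)a)$ and $xF(a)=F(aS(x))$, we have bijections
\begin{align*}
\alpha&\colon A\ol A\to\hA\oo_C\hA, & c\oo d&\mapsto F(c)\oo F(d),\\
\beta&\colon A\oo_CA\to\hA\ol\hA, & d\oo c&\mapsto F(c)\oo F(d).
\end{align*}
Put $\hat T_1=\beta\,T_2^{-1}\alpha^{-1}$. If $\Dl(d)(c\oo1)=\sum_ic_i\oo d_i$, the required identity is
\begin{align}\label{eq:leibniz}
\sum_iF(c_i)\tr\bigl(a\,(F(d_i)\tr b)\bigr)=(F(c)\tr a)(F(d)\tr b).
\end{align}
By \eqref{eq:conv}, $(F(d)\tr b)e=(\id\oo\phi)(\Dl(b)(e\oo d))$ for arbitrary $b,d,e$. Hence (M3) gives, for all $b$,
\begin{align}\label{eq:invariance}
\sum_i(F(d_i)\tr b)\,c_i=(\id\oo\phi)(\Dl(bd)(c\oo1))=\Phi(bd)c.
\end{align}
Now write $\Dl(b)(e\oo1)=\sum_jp_j\oo q_j$. The first equation of Lemma \ref{lem:coass}, followed by \eqref{eq:invariance}, yields
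\begin{align*}
\sum_i\Dl(F(d_i)\tr b)(e\oo c_i)&=\sum_{i,j}p_j\oo(F(d_i)\tr q_j)\,c_i=\sum_jp_j\oo\Phi(q_jd)c\\
&=\sum_jt(\Phi(q_jd))p_j\oo c=(F(d)\tr b)e\oo c.
\end{align*}
Apply $\Dl(a)$ and then $\id\oo\phi$, and cancel $e$. The result is \eqref{eq:leibniz}.
\end{proof}

\begin{theorem}\label{thm:dual}
There are unique maps $\hDl$ and $\hDr$, with values in operators as in \textup{(B2)}, such that for all $\upsilon,\omega\in\hA$,
\begin{equation}\label{eq:dual-delta}
\begin{aligned}
(\check a\oo\check b)(\hDl(\upsilon)(1\oo\omega))&=(\upsilon\oo\omega)((a\oo1)\Dr(b)),\\
(\check a\oo\check b)((\upsilon\oo1)\hDr(\omega))&=(\upsilon\oo\omega)(\Dl(a)(1\oo b)).
\end{aligned}
\end{equation}
With these maps, $\hcA=(\hA,C,B,t_B^{-1},t_C^{-1},\hDr,\hDl)$ is a locally projective regular multiplier Hopf algebroid.
\end{theorem}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:bilinear}, which also allows us to identify tensors with bilinear maps. We define the comultiplications by
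\begin{equation}\label{eq:compose}
\begin{aligned}
(\hDl(\omega)X)\tr(a,b)&=\omega\tr(X\tr(a,b)),\\
(a,b)\tl(Y\hDr(\omega))&=((a,b)\tl Y)\tl\omega.
\end{aligned}
\end{equation}
We justify the first line and check (B1)--(B3) for it; the second line is the first one for $\cA^{\co}$. Clearly,
\begin{align*}
(X(\upsilon\oo1))\tr(a,b)=X\tr(\upsilon\tr a,b),\qquad(X(1\oo\upsilon))\tr(a,b)=X\tr(a,\upsilon\tr b).
\end{align*}
Since $\hA\tr A=A$, this gives (B1). It also shows that for $X=\upsilon\oo\upsilon'$, the bilinear map $\omega\tr(X\tr(a,b))$ is represented both by $\hat T_1(\omega\oo\upsilon')(\upsilon\oo1)$ and by $\hat T_2(\omega\oo\upsilon)(1\oo\upsilon')$. Hence $\hDl(\omega)$ is well defined, (B2) holds, and the canonical maps are the bijections $\hat T_1$ and $\hat T_2$. Being given by composition, $\hDl$ is an action. Condition (B3) holds for the same reason, because $((x\oo y)X)\tr(a,b)=xy\tr(X\tr(a,b))$.

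Apply $\eps$ to the formulas of Proposition \ref{prop:leibniz}. By Lemma \ref{lem:bilinear}, the result is
\begin{equation}\label{eq:slices}
\begin{aligned}
(\id\oo\check b)(\hDl(\omega)(1\oo\upsilon))&=(\upsilon\tr b)\cdot\omega,\\
(\check a\oo\id)(\hDl(\omega)(\upsilon\oo1))&=\omega\cdot(\upsilon\tr a),\\
(\id\oo\check b)((1\oo\upsilon)\hDr(\omega))&=(b\tl\upsilon)\cdot\omega,\\
(\check a\oo\id)((\upsilon\oo1)\hDr(\omega))&=\omega\cdot(a\tl\upsilon).
\end{aligned}
\end{equation}
This proves \eqref{eq:dual-delta}, whose right-hand sides are $\upsilon(a(\omega\tr b))$ and $\omega((a\tl\upsilon)b)$ by \eqref{eq:conv} and (B2). Since the maps $\omega\mapsto c\cdot\omega$ commute with the maps $\omega\mapsto\omega\cdot d$, Lemma \ref{lem:coass} gives all four cases of (B4). Finally, by Lemma \ref{lem:factors}\,(1) and (5), the four ideals $\ls BI,I_B,\ls CI,I_C$ of the dual are the full base algebras.
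\end{proof}

By \eqref{eq:compose}, the dual of $\cA^{\op,\co}$ is $\hcA^{\op,\co}$.

\subsection{The dual integrals and biduality}

\begin{theorem}\label{thm:measured}
Put $\hat\Psi(a\cdot\phi)=\ceps(a)$ and $\hat\Phi(\psi\cdot a)=\eps_B(a)$. Then $(\hcA,\mu_C,\mu_B,\hat\Psi,\hat\Phi)$ is a measured regular multiplier Hopf algebroid. Its antipode and counits are
\begin{align*}
\hat S(\omega)=\omega\circ S,\qquad\ls B{\hat\eps}(a\cdot\phi)=t(\Phi(a)),\qquad\hat\eps_C(\psi\cdot a)=t(\Psi(a)),
\end{align*}
and its integrals $\hat\psi=\mu\circ\hat\Psi$ and $\hat\phi=\mu\circ\hat\Phi$ satisfy
\begin{align*}
\hat\psi(\omega\,(S(a)\cdot\phi))&=\omega(a), & \hat\phi((\psi\cdot S(a))\,\omega)&=\omega(a),\\
(\sigma^{\hat\psi})^{-1}(a\cdot\phi)&=S^{-2}(a)\cdot(\phi\circ S), & \sigma^{\hat\phi}(\psi\cdot a)&=(\psi\circ S)\cdot S^{-2}(a),\\
\sigma^{\hat\psi}(x)&=(\sigma^\phi)^{-1}(x), & \sigma^{\hat\phi}(y)&=(\sigma^\psi)^{-1}(y).
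\end{align*}
\end{theorem}
\begin{proof}
The claims on $\hat\Phi$, $\hat\phi$ and $\hat\eps_C$ are those on $\hat\Psi$, $\hat\psi$ and $\ls B{\hat\eps}$ for $\cA^{\op,\co}$, so they need no separate proof.

\emph{Counits.} Apply $\mu\circ\ls B{\hat\eps}$ to the first line of \eqref{eq:slices}. By \eqref{eq:fubini} and the counit property, the left-hand side becomes $\check b(\omega\upsilon)=\omega(\upsilon\tr b)$. Thus $\mu\circ\ls B{\hat\eps}$ sends $c\cdot\omega$ to $\omega(c)$ for all $c$. In the same way, the other three lines show that both $\mu\circ\ls B{\hat\eps}$ and $\mu\circ\hat\eps_C$ send $c\cdot\omega$ and $\omega\cdot c$ to $\omega(c)$. This proves (M1), and the common functional $\hat\eps$ is evaluation at $1$:
\begin{align}\label{eq:dual-counit}
\hat\eps(a\cdot\phi)=\phi(a)=\hat\eps(\phi\cdot a).
\end{align}
Now $\hat\eps(xF(a))=\phi(aS(x))=\mu(x\,t(\Phi(a)))$ gives the formula for $\ls B{\hat\eps}$.

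\emph{The right integral.} The map $\hat\Psi$ is $C$-bilinear because $yF(a)y'=F(yt(y')a)$. By \eqref{eq:G}, $\hat\psi(\omega G(a))=\eps(S(\omega\tr a))=\omega(a)$. In particular, $\hat\psi(G'(a)G(b))=\phi(aS(b))=G(b)(a)$. Thus
\begin{align}\label{eq:inversion}
G(a)\cdot\hat\psi=\check a=\hat\psi\cdot G'(a).
\end{align}
So $\hat\psi$ is faithful and $\sigma^{\hat\psi}(G'(a))=G(a)$. As $G'(a)=S^{-1}(a)\cdot(\phi\circ S)$, this is the stated formula for $\sigma^{\hat\psi}$ on $\hA$. Moreover, $\hat\psi(x\omega G(a))=\check a(x\omega)$ and $\hat\psi(G'(a)\omega x)=\check a(\omega x)$. Since $\hA$ is idempotent, $\hat\psi$ is factorizable, with
\begin{align*}
\ls B{\hat\psi}(\omega G(a))=\ls B{\check a}(\omega),\qquad\hat\psi_B(G'(a)\omega)=\check a_B(\omega).
\end{align*}
These maps are onto by Lemma \ref{lem:factors}\,(1) and (5), so (M2) holds. Condition (M3) follows from \eqref{eq:slices} and Lemma \ref{lem:factors}\,(2):
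\begin{align*}
(\hat\psi\oo\check b)\bigl(\hDl(F(a))(1\oo\omega)\bigr)=\eps((\omega\tr b)a)=\omega(b\,\ceps(a))=\check b\bigl(\hat\Psi(F(a))\,\omega\bigr).
\end{align*}
Thus the dual is measured.

\emph{The antipode.} We can now form convolutions on $\hA$. If $c=\upsilon\tr b$, then $\check c=\upsilon\cdot\check b$. So \eqref{eq:conv} and \eqref{eq:slices} give, for all $c$,
\begin{align}\label{eq:translate}
\check c\tr\omega=c\cdot\omega,\qquad\omega\tl\check c=\omega\cdot c.
\end{align}
Strong invariance \eqref{eq:strong} of $\hat\psi$ says that $\omega\tl(\upsilon\cdot\hat\psi)=\hat S(\upsilon\tl(\hat\psi\cdot\omega))$. For $\upsilon=G(a)$ and $\omega=G'(b)$, this becomes $G'(b)\cdot a=\hat S(G(a)\cdot b)$. The left-hand side maps $c$ to $\phi(bS(c)S(a))$, so it equals $(G(a)\cdot b)\circ S$. The functionals $G(a)\cdot b$ span $\hA$, and the formula for $\hat S$ follows.

\emph{The modular automorphism on $B$.} Put $\sigma=\sigma^\phi$, so that $F(a)x=F(a\sigma(x))$. We first show that $\sigma(B)=B$. By \eqref{eq:G} and \eqref{eq:conv-S}, $(\upsilon\circ S)F(a)=F(a\tl\upsilon)$. Multiplying by $x$ on the right, we see that ${}\tl\upsilon$ commutes with right multiplication by $\sigma(x)$. By \eqref{eq:invariance} for $\cA^{\op,\co}$, each map $b\mapsto c\Psi(db)$ is a sum of maps $b\mapsto c_i(b\tl\upsilon_i)$. Hence $\Psi(a\sigma(x))=\Psi(a)\sigma(x)$. As $\Psi(A)=B$ by Lemma \ref{lem:factors}\,(1) and $A\sigma(B)=A$, we get $B\sigma(B)=B$. For $\cA^{\op}$, this reads $\sigma^{-1}(B)B=B$, that is, $B\sigma(B)=\sigma(B)$. So $\sigma(B)=B$. Finally, Lemma \ref{lem:factors}\,(3) and (4) give
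\begin{equation*}
\hat\psi(\sigma(x)F(a))=\eps(aS(\sigma(x)))=\eps(a\sigma(x))=\hat\psi(F(a)x).\qedhere
\end{equation*}
\end{proof}

\begin{remark}
In the arXiv version of \cite{T}, factorizability of $\hat\psi$ is derived from the relation $\mu_B\circ\sigma^\phi=\mu_B$ of Theorem 2.2.3 there. We have avoided this relation because it can fail. Take the example $A=C\oo B$ of \cite[\S5.3]{T} with $C=M_2(\mathbb C)$ and the trivial Hopf algebra. For every faithful functional $\nu$ on $B$, the map $\Phi(yx)=y\nu(x)$ satisfies (M2) and (M3). Then $\sigma^\phi|_B=\sigma^\nu$, which preserves $\mu_B$ only if the density matrices of $\nu$ and $\mu_B$ commute. As the proof above shows, the duality theorem is not affected.
\end{remark}

\begin{theorem}\label{thm:star}
If $(\cA,\mu_B,\mu_C,\Psi,\Phi)$ is a measured multiplier Hopf $*$-algebroid, then so is its dual, with the involution $\omega^*(a)=\overline{\omega(S(a)^*)}$. Moreover,
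\begin{align*}
\hat\psi((a\cdot\phi)^*(b\cdot\phi))=\phi(a^*b),\qquad\hat\phi((\psi\cdot b)(\psi\cdot a)^*)=\psi(ba^*).
\end{align*}
\end{theorem}
\begin{proof}
We have $F(a)^*=G'(a^*)\in\hA$, so the first formula follows from \eqref{eq:inversion}. The second is the first for $\cA^{\op,\co}$.

The map $\kappa(a)=S(a)^*$ is a conjugate-linear isomorphism $\cA\to\cA^{\co}$ with $\kappa^2=\id$ and $\mu\circ\kappa=\overline\mu$. Therefore $\omega^{**}=\omega$ and
\begin{align*}
\kappa(a\tl\omega)=\omega^*\tr\kappa(a).
\end{align*}
By the formulas at the start of Subsection \ref{ss:bimodule}, the same equation holds with $x$ or $y$ in place of $\omega$. Since the actions are faithful, $\hA$ is a $*$-algebra and the embeddings of $B$ and $C$ preserve the involution. The relation ${*}\circ t=t^{-1}\circ{*}$ is unchanged when $t$ is inverted. As $\kappa$ is multiplicative, $\kappa((a,b)\tl Y)=Y^*\tr(\kappa(a),\kappa(b))$. Applying $\kappa$ to the second line of \eqref{eq:compose} therefore gives $(Y\hDr(\omega))^*=\hDl(\omega^*)Y^*$. Finally, $\hat\psi$ and $\hat\phi$ are positive by the two formulas, because products span $\hA$.
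\end{proof}

\begin{theorem}\label{thm:bidual}
The map $j\colon a\mapsto\check a$ is an isomorphism from $(\cA,\mu_B,\mu_C,\Psi,\Phi)$ onto the dual of $(\hcA,\mu_C,\mu_B,\hat\Psi,\hat\Phi)$. In the involutive case, it preserves the involution.
\end{theorem}
\begin{proof}
We mark the structure maps of the bidual by a tilde. By \eqref{eq:inversion}, $j$ is a bijection onto $\hA\cdot\hat\psi$. It is multiplicative by \eqref{eq:translate}, since $(\check a\check b)(\omega)=\check a(b\cdot\omega)=\omega(ab)$. We have $(x\check a)(\omega)=\check a(\omega x)=\omega(xa)$ and $(\check ay)(\omega)=\check a(y\omega)=\omega(ay)$. So $j$ induces the identity on $B$ and $C$, and identifies the base data and the base weights.

Using \eqref{eq:dual-delta} twice, we find
\begin{align*}
(\check\upsilon\oo\check\omega)(\tilde\Delta_\ell(\check a)(1\oo\check b))&=(\check a\oo\check b)((\upsilon\oo1)\hDr(\omega))=(\upsilon\oo\omega)(\Dl(a)(1\oo b)),\\
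(\check\upsilon\oo\check\omega)((\check a\oo1)\tilde\Delta_r(\check b))&=(\check a\oo\check b)(\hDl(\upsilon)(1\oo\omega))=(\upsilon\oo\omega)((a\oo1)\Dr(b)).
\end{align*}
Since $\check\omega\circ j=\omega$, Lemma \ref{lem:separate} shows that $j$ intertwines the comultiplications. By \eqref{eq:inversion}, \eqref{eq:dual-counit} and $\hat\eps\circ\hat S=\hat\eps$,
\begin{align*}
\tilde\phi(\check a)=\tilde\phi(\hat\psi\cdot G'(a))=\hat\eps(\hat S(\phi\cdot a))=\phi(a).
\end{align*}
Passing to $\cA^{\op,\co}$ gives $\tilde\psi(\check a)=\psi(a)$. The maps $\Phi$ and $\Psi$ are factors of $\phi$ and $\psi$, so they are preserved too. In the involutive case,
\begin{equation*}
(\check a)^*(\omega)=\overline{(\omega\circ S)^*(a)}=\omega(S(S(a)^*))=\omega(a^*).\qedhere
\end{equation*}
\end{proof}

\end{document}
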